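\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\calR}{\mathcal{R}}

\begin{document}

\title{Width and universal asymmetry of the superfluid critical region\\
at fixed density in the BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the interval $[T_G^-,T_G^+]$ in which a three-dimensional Fermi gas
of fixed density obeys the O(2) power laws within a tolerance $\delta$. The
derivation rests on critical scaling, uses no truncation or fitted parameter,
and becomes exact as $\delta\to0$. For every scattering length the asymmetry
$(T_G^+-T_c)/(T_c-T_G^-)$ then tends to the universal number
$(A_+/A_-)^{1/\alpha}\simeq1/49$. The superfluid side is thus the wider one,
whereas the existing renormalization-group estimate of this ratio is about 8.
At unitarity, a sum rule expresses the width through the superfluid fraction
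and the compressibility. The width in the normal phase is largest at a
threshold coupling on the BCS side, where it is 4.3 times its value at fixed
chemical potential, and it collapses beyond that threshold.
\end{abstract}
\maketitle

\section{Introduction}

Fermions with an attractive interaction become superfluid at low temperature.
For a small negative scattering length $a$, the transition is the
Bardeen-Cooper-Schrieffer (BCS) pairing instability. For a small positive $a$,
it is the Bose-Einstein condensation (BEC) of dimers. Feshbach resonances
connect the two regimes through the unitary point $1/a=0$~\cite{Giorgini08},
and the transition is expected to stay in the three-dimensional O(2)
universality class throughout. Its lambda-like signature has been seen in the
unitary gas~\cite{Ku12}, and box traps now make it possible to approach $T_c$
at a uniform, fixed density~\cite{Li22,Yan24}.

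How close to $T_c$ one must go to see the O(2) power laws has remained open.
Estimates of the Ginzburg number show that fluctuations are strongly enhanced
in the crossover~\cite{Taylor09,Adachi17}. The most detailed calculation is due
to Debelhoir and Dupuis~\cite{DD}, who used a truncated nonperturbative
renormalization group (NPRG) with a cutoff fitted to $T_c$. For the unitary gas
at fixed density, and with a tolerance of $2\%$, they found power-law behavior
from $0.90T_c$ to $1.75T_c$. This is an asymmetry of about 8, compared with 3
at fixed chemical potential, and they could explain it only in part. Because
their method fails on the BEC side, they covered the crossover with a Ginzburg
criterion containing two fitted constants, which forces the asymmetry to be
independent of $a$. Recent experimental work still describes the width as not
precisely known and estimated to be of order $T_c$~\cite{Yan24}.

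In this paper we use the tolerance as the small parameter, so that the
interaction need not be weak. The starting point is Fisher's theory of
constrained transitions~\cite{Fisher68}, whose crossover scales and amplitudes
have been studied for a positive specific-heat exponent
$\alpha$~\cite{Anisimov71,Izmailian14}. For $\alpha<0$, as in the O(2) class, a
constraint leaves the exponents unchanged. Krech~\cite{Krech99} and Mryglod and
Folk~\cite{Mryglod01} showed that it nevertheless produces slowly decaying
corrections, distinct from Wegner's corrections to scaling~\cite{Wegner72}. We
take this mechanism from them. We then determine the amplitude of the
correction in the Fermi gas and solve its competition with the Wegner term.

We obtain three results. First, the effective exponents above and below $T_c$
are related by a universal rescaling of $T-T_c$. This fixes the small-tolerance
asymmetry at $1/49$ for all $a$, also with the criterion of Ref.~\cite{DD}.
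Second, the remaining scale obeys a sum rule, which at unitarity gives an upper
bound on the width. Third, we compute that scale in the BCS and BEC limits and
for a large number of flavors, and we find the maximum of the width over the
whole crossover of the physical gas. The asymmetry first grows with the
attraction and is then reversed. We set $\hbar=k_B=1$.

\section{Scaling approach}
\label{sec:scaling}

We consider a balanced two-component gas with mass $m$, zero-range interaction,
density $n=k_F^3/3\pi^2$ and Fermi energy $E_F=k_F^2/2m$. At fixed $a$, let
$\mu_c(T)$ and $n_c(T)$ be the critical chemical potential and density. We
define
\begin{equation}
h=\mu_c(T)-\mu,\qquad \Delta n=n_c(T)-n,\qquad t=(T-T_c)/T_c ,
\end{equation}
all positive in the normal phase. Labels $+$ and $-$ refer to the normal and
superfluid phases. The length $\xi_+$ is the correlation length, and
$\xi_-=4mT/n_s$ is the length defined by the superfluid density $n_s$.

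We make two assumptions. The first is that the critical line is smooth, with
$n_c'(T)>0$. This inequality holds in the BCS and BEC limits, and also at
unitarity, where $n_c\propto T^{3/2}$. The second is that the transition is in
the O(2) class and has the standard scaling
expansions~\cite{Wegner72,Hohenberg76}, which may be differentiated and whose
amplitudes are smooth in $T$ and $1/a$. With $\ab=-\alpha=3\nu-2$, they read
\begin{align}
\xi_\pm&=\xi_{0\pm}|h|^{-\nu}\,[1+O(|h|^\theta)], \label{xi}\\
\left(\frac{\partial n}{\partial\mu}\right)_T&=K-\frac{TA_\pm}{\ab}|h|^{\ab}
+O(|h|^\theta),\qquad A_\pm=\left(\frac{R_\pm}{\xi_{0\pm}}\right)^3 .
\label{comp}
\end{align}
The order parameter is likewise proportional to $|h|^\beta[1+O(|h|^\theta)]$.
The relation between $A_\pm$ and $\xi_{0\pm}$ is two-scale-factor universality.
The universal numbers are~\cite{Campostrini06,Hasenbusch06,Hasenbusch08}
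\begin{equation}
\begin{gathered}
\nu=0.6717(1),\qquad \ab=0.0151(3),\qquad \theta=0.527(13),\\
A_+/A_-=1+4.01(5)\,\ab,\qquad R_+=0.3562(10),\qquad R_-=0.850(5).
\end{gathered}
\label{numbers}
\end{equation}
The singular term in Eq.~(\ref{comp}) is negative, so stability requires $K>0$.

Integrating Eq.~(\ref{comp}) from $\mu$ to $\mu_c$ gives
\begin{equation}
\Delta n=Kh\,[1-y+O(|h|^\theta)],\qquad
y=\frac{TA_\pm|h|^{\ab}}{\ab(1+\ab)K}.
\label{dn}
\end{equation}
At fixed density, $\Delta n=T_cn_c'\,t\,[1+O(t)]$, and the amplitudes may be
evaluated at $T_c$ with a relative error $O(t)$. In terms of
$\tau=Kh/T_cn_c'$ we therefore have
\begin{equation}
t=\tau\,[1-y+O(|t|^\theta)],\qquad y=|\tau/t_*^\pm|^{\ab},
\label{ttau}
\end{equation}
which defines two scales $t_*^\pm$. Both are finite and nonzero: unlike a
Wegner amplitude, $A_\pm$ is tied to $\xi_{0\pm}$ and cannot vanish at any
coupling. Since $K$ and $n_c'$ are common to the two phases,
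\begin{equation}
\frac{t_*^-}{t_*^+}=\calR\equiv\left(\frac{A_+}{A_-}\right)^{1/\ab}=49(3).
\label{R}
\end{equation}

Let $Q\propto|\tau|^q[1+O(|\tau|^\theta)]$ be the correlation length
($q=-\nu$), the order parameter ($q=\beta$) or the superfluid density
($q=\nu$). Its effective exponent at fixed density is
$q_{\rm eff}=d\ln Q/d\ln|t|$. We measure the departure from the asymptotic law
by $D=1-q/q_{\rm eff}$. Differentiating Eq.~(\ref{ttau}) gives
\begin{equation}
D=\frac{\ab\,y}{1-y}+O(|t|^\theta),
\label{D}
\end{equation}
whichever observable is chosen. Substituting $y=D/(D+\ab)$ in
Eq.~(\ref{ttau}), we find, up to the same correction to $D$,
\begin{equation}
|t|=t_*^\pm F(D),\qquad
F(D)=\frac{\ab}{D+\ab}\left(\frac{D}{D+\ab}\right)^{1/\ab}.
\label{F}
\end{equation}
The function $F$ increases on $(0,1)$, since $F'/F=(1-D)/[D(D+\ab)]$.
Equations~(\ref{R}) and (\ref{F}) then relate the two phases:
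\begin{equation}
\frac{\nu_{\rm eff}(t)}{\nu}=\frac{\beta_{\rm eff}(-\calR t)}{\beta}
+O(t^\theta),\qquad t>0 .
\label{reflection}
\end{equation}
This relation holds to all orders in the slowly decaying quantity $t^{\ab}$.

We define the critical region as the largest interval around $T_c$ on which
$|D|\le\delta$, and write $t_G^\pm=|T_G^\pm-T_c|/T_c$. At its edges
$|t|=O(\delta^{1/\ab})$, so the remainder in Eq.~(\ref{D}) has relative size
$\delta^{\theta/\ab-1}$. Hence, at any fixed $1/k_Fa$,
\begin{equation}
t_G^\pm=t_*^\pm F(\delta)\,[1+O(\delta^{\theta/\ab-1})],\qquad
\frac{t_G^+}{t_G^-}=\frac1\calR\,[1+O(\delta^{\theta/\ab-1})],
\label{main}
\end{equation}
with $1/\ab\simeq66$ and $\theta/\ab-1\simeq34$.

The same limit follows from the criterion of Ref.~\cite{DD}, namely
$|\ln(Q/Q_c)|\le\delta|\ln Q_c|$, where $Q_c\propto|t|^q$ is the asymptotic law
and $Q$ is expressed in Fermi units. Let $L=-\ln|t|$. Then
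$\ln Q_c=-q(L+c_\pm)$ with constants $c_\pm$, and Eq.~(\ref{ttau}) gives
$\ln(Q/Q_c)=-q\ln(1-y)+O(|t|^\theta)$. The exponent $q$ cancels, and the edges
satisfy
\begin{equation}
-\ln(1-y)=\delta\,(L_\pm+c_\pm)+O(|t|^\theta).
\end{equation}
For $\delta\to0$ this becomes
$(t_G^\pm/t_*^\pm)^{\ab}=\delta L_\pm[1+O(1/L_\pm)]$. Taking logarithms shows
that $\ab L_\pm/\ln(1/\delta)\to1$, so $L_+/L_-\to1$. Dividing the two
equations then gives $t_G^+/t_G^-\to1/\calR$. With this criterion the limit is
approached only logarithmically, with corrections that depend on the units of
$Q$. We use $|D|\le\delta$ from now on.

\section{Critical region of the unitary Fermi gas}
\label{sec:unitary}

Equation~(\ref{main}) leaves one scale to be determined. Its definition
involves the height $K$ of a very narrow cusp, which is not measurable in
practice, but $K$ can be eliminated. Equations~(\ref{xi}), (\ref{comp}) and
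(\ref{dn}), together with $3\nu=2+\ab$, give
$Kh^2y=TR_\pm^3/[\ab(1+\ab)\xi_\pm^3]$. Dividing by $h\Delta n=Kh^2(1-y)$, we
obtain the sum rule
\begin{equation}
D=\frac{R_\pm^3}{1+\ab}\,\frac{T}{\xi_\pm^3\,h\,\Delta n}+O(|t|^\theta).
\label{sumrule}
\end{equation}
It holds for every $a$, and all quantities refer to a single temperature.

At unitarity, $\Delta n=\frac32nt[1+O(t)]$. Let $f_s=n_s/n$, so that
$\xi_-^{-1}=f_sk_FE_F/6\pi^2T$. Let $\tilde K=(2E_F/3n)\Delta n/h$ be the mean
of $\partial n/\partial\mu$ between $\mu$ and $\mu_c$, in units of its value in
the ideal gas at $T=0$. Up to terms $O(|t|^\theta)$, the sum rule in the
superfluid phase becomes
\begin{equation}
D=C\,\tilde K\left(\frac{E_F}{T_c}\right)^2\frac{f_s^3}{t^2},\qquad
C=\frac{R_-^3}{108\pi^4(1+\ab)}=5.8(1)\times10^{-5}.
\label{Dunit}
\end{equation}
Scale invariance also implies that the pressure obeys $P\propto n^{5/3}$ along
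an adiabat. The stability condition
$(\partial P/\partial n)_T\le5P/3n$ then gives
$\partial n/\partial\mu\ge3n^2/5P$. To the same accuracy,
\begin{equation}
D\ge D_{\rm min}\equiv C\,\frac{2nE_F}{5P}\left(\frac{E_F}{T_c}\right)^2
\frac{f_s^3}{t^2}.
\end{equation}

Now take any $t_1<0$ at which the $O(|t|^\theta)$ terms are negligible, and a
tolerance $\delta\le D(t_1)$. From Eq.~(\ref{F}) and the monotonicity of $F$,
\begin{equation}
t_G^-=\calR\,t_G^+=|t_1|\,\frac{F(\delta)}{F(D(t_1))}
\le|t_1|\,\frac{F(\delta)}{F(D_{\rm min}(t_1))}.
\label{bound}
\end{equation}
The superfluid fraction at one temperature and the equation of state thus fix
both Ginzburg temperatures.

Existing data allow a rough estimate. It is only an estimate, because the data
are not known to lie in the range where the $O(|t|^\theta)$ terms are
negligible. We take $T_c\simeq0.167E_F$ and $\tilde K\approx3$~\cite{Ku12}. The
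measured superfluid fraction is close to that of helium~\cite{Sidorenkov13}, so
we take $f_s=0.4$ to $0.5$ at $t_1=-0.1$. Equation~(\ref{Dunit}) then gives
$D\approx0.04$ to $0.08$. Since $D$ varies very slowly, the constraint produces
a convincing power law over one or two decades, but with
$\nu_{\rm eff}\approx0.70$ to $0.73$. For $\delta=0.02$, Eq.~(\ref{bound})
gives $t_G^-$ of order $10^{-8}$ to $10^{-12}$. This regime cannot appear in
the truncation of Ref.~\cite{DD}, where $\nu\simeq0.62$ and $\alpha=2-3\nu$ is
positive.

The shift can be removed without changing the experiment. The ratio $P/T^{5/2}$
depends only on $\mu/T$. Its first derivative is proportional to the density,
and its second derivative is bounded by Eq.~(\ref{comp}). Since the energy is
$E=\frac32PV$, the variable
\begin{equation}
\tilde t=(T/T_c)(E_c/E)^{2/5}-1
\label{ttilde}
\end{equation}
is proportional to $h[1+O(h)]$ at fixed volume $V$, where $E_c$ is the energy
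at $T_c$. Power laws in $\tilde t$ have only $O(|\tilde t|^\theta)$
corrections.

\section{Critical region in the BCS-BEC crossover}
\label{sec:crossover}

Equation~(\ref{main}) is not uniform in the BCS limit, where the density
couples only weakly to the order parameter. To cover the whole crossover we
need the amplitudes at its two ends. There the static pairing field $\Delta$ is
governed by the free energy
\begin{equation}
\int d^3r\,\Bigl\{Z|\nabla\Delta|^2+(r_c+\gamma h)|\Delta|^2
+\frac B2|\Delta|^4\Bigr\},
\label{GL}
\end{equation}
whose fluctuations we keep in full. This reduction is standard for the Bose
gas~\cite{Baym99,Prokofev04}. It is controlled when the Ginzburg length
$\xi_G=4\pi Z^2/BT$ is much larger than the microscopic lengths. Nonstatic
modes, higher powers of $\Delta$ and higher gradients then only shift $r_c$ and
give vanishing relative corrections to the other coefficients.

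The theory~(\ref{GL}) needs only a mass renormalization. After the rescaling
$\varphi=(Z/T)^{1/2}\Delta$, it therefore depends on one variable,
\begin{equation}
X=h/h_G,\qquad h_G=Z/\gamma\xi_G^2 .
\end{equation}
In particular,
$\langle|\varphi|^2\rangle_c-\langle|\varphi|^2\rangle=\Phi(X)/4\pi\xi_G$
with a universal function $\Phi$. Its limits are $\Phi\simeq\sqrt X$ for
$X\to+\infty$ and $\Phi\simeq X$ for $X\to-\infty$.

The density is the sum of $\gamma\langle|\Delta|^2\rangle$ and a regular part,
whose $\mu$ derivative we call $\chi_0$. Derivatives of $Z$ and $B$ are
negligible, because these coefficients vary on energy scales much larger than
$h_G$. Using $\gamma T/4\pi Z\xi_G=\gamma^2h_G/B$, we find
$\Delta n=h_G[\chi_0X+(\gamma^2/B)\Phi(X)]$, that is,
\begin{equation}
t=G\,[X+\kappa\,\Phi(X)],\qquad G=\frac{\chi_0h_G}{T_cn_c'},\qquad
\kappa=\frac{\gamma^2}{B\chi_0}.
\label{eos}
\end{equation}
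Two numbers are thus needed at fixed density. Besides the Ginzburg number $G$
there is $\kappa$, the relative mean-field jump of the compressibility. From
the appendix, with relative corrections $O(k_Fa)$,
\begin{align}
\text{BCS:}\quad&G=\frac{27\pi^4}{7\zeta(3)}\Bigl(\frac{T_c}{E_F}\Bigr)^4,
\qquad
\kappa=\frac{\pi^4}{28\zeta(3)(k_Fa)^2}\Bigl(\frac{T_c}{E_F}\Bigr)^2,
\label{BCS}\\
\text{BEC:}\quad&G\kappa=0.72\,k_Fa,\qquad 1/\kappa=O(k_Fa),
\label{BEC}
\end{align}
where $T_c\simeq0.277E_Fe^{-\pi/2k_F|a|}$ in the BCS limit~\cite{GMB}. For a
gas with $N$ flavors of each spin~\cite{Nikolic07,Veillette07},
Eq.~(\ref{eos}) becomes exact at any fixed $1/k_Fa$ as $N\to\infty$. At
unitarity we then find $G\simeq1.56/N^2$ and $\kappa\simeq2.0$.

Fluctuations are strong for $|X|\lesssim1$, i.e., for
$|t|\lesssim G[1+\kappa|\Phi(\pm1)|]$. This is the range estimated by a
Ginzburg criterion. The power laws require $|X|\ll1$, where the expansions of
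Sec.~\ref{sec:scaling} take the form
\begin{equation}
\Phi(X)=X\Bigl[\Phi_0-\frac{\ell_\pm}{\ab}|X|^{\ab}+O(|X|^\theta)\Bigr],
\qquad
\frac{d\ln Q}{d\ln|X|}=q\,[1\mp w_\pm|X|^\theta+\cdots].
\label{smallX}
\end{equation}
Here $Q$ is the correlation length for $X>0$ and the order parameter for $X<0$,
and $\ell_+/\ell_-=A_+/A_-$. The constants $\Phi_0$, $\ell_\pm$ and $w_\pm$ are
pure numbers of the classical model~(\ref{GL}), independent of the gas. The
resummed crossover functions of Ref.~\cite{Bagnuls02} fix $\Phi_0$, $\ell_+$
and $w_+$, with $w_+>0$: the exponent approaches $\nu$ from the mean-field
side. We take $w_->0$ from the expansion in $\epsilon=4-d$, which gives
$w_-/w_+=3/2+O(\epsilon)$~\cite{Aharony80}. This sign is used only for the
superfluid side near the threshold found below.

Comparing Eqs.~(\ref{eos}) and (\ref{smallX}) with Eq.~(\ref{ttau}) gives the
missing scale,
\begin{equation}
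t_*^\pm=G(1+\kappa\Phi_0)
\left[\frac{\ab\,(1+\kappa\Phi_0)}{\kappa\,\ell_\pm}\right]^{1/\ab}.
\label{tstar}
\end{equation}
Together with Eq.~(\ref{main}), this determines the critical region at large
$N$. It also does so in the BEC limit of the physical gas, where
\begin{equation}
t_G^\pm\simeq0.72\,k_Fa\;\Phi_0\,(\ab\Phi_0/\ell_\pm)^{1/\ab}F(\delta).
\label{tGBEC}
\end{equation}

In the BCS limit $\kappa\to0$, and the Wegner term must be kept.
Equation~(\ref{eos}) gives
$d\ln|t|/d\ln|X|=1-\kappa(\Phi/X-\Phi')/(1+\kappa\Phi/X)$, so that
\begin{equation}
D=\kappa\ell_\pm|X|^{\ab}\mp w_\pm|X|^\theta .
\label{compete}
\end{equation}
Each term has a relative error that vanishes with $\kappa$ and $X$. The two
corrections oppose each other in the normal phase and add in the superfluid
phase. We introduce
\begin{equation}
p=\ab/\theta\simeq0.029,\qquad s=w_\pm|X|^\theta/\delta,\qquad
k_\pm=\kappa\,\ell_\pm w_\pm^{-p}\delta^{p-1},
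\end{equation}
and let $\delta\to0$ at fixed $k_\pm$. Then $\kappa$ and $X$ both vanish, so
$D/\delta\to k_\pm s^p\mp s$ and $t/GX\to1$. It follows that
\begin{equation}
t_G^\pm\simeq G\,(\delta/w_\pm)^{1/\theta}\,s_\pm^{1/\theta},
\label{tGBCS}
\end{equation}
where $s_\pm$ is the smallest positive root of $|k_\pm s^p\mp s|=1$. The
prefactor $G(\delta/w_\pm)^{1/\theta}$ is the width at fixed $\mu$, for which
the first term of Eq.~(\ref{compete}) is absent.

In the superfluid phase, $s_-$ decreases continuously from 1 to 0 as $k_-$
grows. In the normal phase, the concave function $k_+s^p-s$ has its maximum at
$s=(pk_+)^{1/(1-p)}$, where it equals $(1-p)s/p$. This maximum reaches 1 at
\begin{equation}
k_+=k_c=p^{-p}(1-p)^{-(1-p)}\simeq1.14 .
\end{equation}

For $k_+<k_c$, the edge solves $s_+-k_+s_+^p=1$. The root increases from 1 to
$2.16$, so the constraint widens the normal-phase region by a factor that
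reaches $2.16^{1/\theta}\simeq4.3$. The asymmetry
$(w_-s_+/w_+s_-)^{1/\theta}$ grows monotonically from its value at fixed $\mu$.

For $k_+>k_c$, the edge is the smaller root of $k_+s_+^p-s_+=1$. It starts at
$p/(1-p)$ and decreases to zero. The factor $s_+^{1/\theta}$ therefore jumps
from $4.3$ to about $10^{-3}$ at the threshold. The two edge conditions now
read $\kappa\ell_\pm|X|^{\ab}=\delta(1\pm s_\pm)$, and their ratio gives
\begin{equation}
\frac{t_G^+}{t_G^-}=\frac1\calR\left(\frac{1+s_+}{1-s_-}\right)^{1/\ab}.
\end{equation}
This decreases monotonically to $1/\calR$, in agreement with Eq.~(\ref{main}).

We can now maximize $t_G^+$ over the whole crossover. Equation~(\ref{BCS}) and
the expression for $T_c$ give $\pi/k_F|a|\simeq\ln(1/\kappa)$ and
$G\simeq3024\,\zeta(3)\kappa^2/\ln^4\kappa$. In the limit considered,
$t_G^+$ thus depends on the coupling through $k_+^2s_+^{1/\theta}$. This
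product increases for $k_+<k_c$. For $k_+>k_c$ it equals
$s_+^{1/\theta-2p}(1+s_+)^2$, which decreases with $k_+$.

Stronger couplings cannot compete. If $\kappa$ is small but $k_+\gg1$, then
$D>\delta$ already at $s=(4/k_+)^{1/p}$. The width in $X$ is then reduced by a
factor $(4/k_+)^{1/\ab}$ or more, while $G$ grows more slowly than $k_+^3$. On
any bounded interval of $1/k_Fa$, Eq.~(\ref{main}) gives
$t_G^+=O(\delta^{1/\ab})$, and Eq.~(\ref{tGBEC}) extends this bound to the BEC
limit. For $\delta\to0$, the largest width therefore occurs at the threshold:
\begin{equation}
\begin{gathered}
\kappa_c=\frac{k_cw_+^p}{\ell_+}\,\delta^{1-p},\qquad
\frac1{k_Fa_c}\simeq-\frac{1-p}{\pi}\ln\frac1\delta,\\
\sup_a t_G^+\simeq4.3\times3024\,\zeta(3)\,\frac{\kappa_c^2}{\ln^4\kappa_c}
\Bigl(\frac{\delta}{w_+}\Bigr)^{1/\theta}
\propto\frac{\delta^{\,2-2p+1/\theta}}{\ln^4\delta},
\end{gathered}
\label{max}
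\end{equation}
with $2-2p+1/\theta\simeq3.8$. The maximum lies on the BCS side, while the
Ginzburg criterion of Ref.~\cite{DD} places the maximum of $T_G^+$ near
$1/k_Fa=1$.

The regime $k_+<k_c$ also suggests why the asymmetry in Ref.~\cite{DD} rises
from 3 to 8 when the density is fixed. Above $T_c$, the crossover to mean-field
behavior lowers $\nu_{\rm eff}$ and the constraint raises it. Below $T_c$, both
effects raise $\beta_{\rm eff}$. We have not analyzed the truncated flow
itself, so this is an interpretation of those numbers only.

\section{Conclusion}

We have derived the critical region of a Fermi gas of fixed density in the
limit of small tolerance, assuming O(2) scaling. At any fixed scattering length
it is about 49 times wider below $T_c$ than above. The Wegner correction sets
its size only on the weak-coupling side of a threshold, and the normal-phase
width is largest at that threshold.

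These results concern the range of the asymptotic power laws. They are
compatible with strong fluctuations over a range of order $T_c$ near
unitarity~\cite{Taylor09,DD}. We have not computed $t_*^\pm$ from first
principles for the physical unitary gas; Eq.~(\ref{bound}) reduces it to
measurable quantities. Box-trap experiments could test the sum
rule~(\ref{Dunit}) by fitting the same data against $t$ and against the
variable~(\ref{ttilde}).

\appendix
\section*{Appendix: Coefficients of the static theory}

Let $\varepsilon={\bf q}^2/2m$, $e=\varepsilon-\mu$ and
$f=1/(\omega^2+e^2)$, with $\omega$ a fermionic Matsubara frequency. We write
$\int_q=T\sum_\omega\int d^3q/(2\pi)^3$. The fermion loop contributes
$-\int_q\ln(\omega^2+e^2+|\Delta|^2)$ to the grand potential of a uniform
field~\cite{Sademelo93}. Expanding in $|\Delta|^2$ gives
\begin{equation}
B=\int_qf^2,\qquad \gamma=\int_q\partial_\mu f=2\int_qef^2 .
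\end{equation}
At pair momentum ${\bf p}$, the function $f$ in the quadratic term is replaced
by $[(e+{\bf p}^2/8m)^2+(\omega+i{\bf q}\cdot{\bf p}/2m)^2]^{-1}$. We expand to
second order, average over angles and integrate by parts in $\varepsilon$.
Since $(\partial_e^2+\partial_\omega^2)f=4f^2$,
\begin{equation}
Z=\frac1{12m}\int_q\varepsilon\,(\partial_e^2+\partial_\omega^2)f
=\frac{\mu B+\gamma/2}{3m}.
\label{Z}
\end{equation}

\subsection*{BCS limit}

With $N_0=mk_F/2\pi^2$, these formulas reduce to Gor'kov's values
$B=7\zeta(3)N_0/8\pi^2T^2$ and $Z=BE_F/3m$~\cite{Gorkov59}. The quadratic
coefficient is $N_0\ln[T/T_c(\mu)]$, and $\chi_0=2N_0$. Particle-hole processes
change the prefactor of $T_c$~\cite{GMB}. Otherwise they enter through
Fermi-liquid corrections, of relative order $k_Fa$~\cite{Serene83}. Thus
\begin{equation}
\gamma=N_0\frac{d\ln T_c}{d\mu}\simeq\frac{\pi N_0}{4k_F|a|E_F},\qquad
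T_cn_c'\simeq\chi_0T_c\mu_c'=\frac{\chi_0N_0}{\gamma}.
\end{equation}
It follows that $G=Z/N_0\xi_G^2=B^2T^2/16\pi^2N_0Z^3$ and
$\kappa=\gamma^2/2N_0B$, which is Eq.~(\ref{BCS}). The reduction to
Eq.~(\ref{GL}) is controlled by $k_F/mT_c\xi_G\sim(T_c/E_F)^2$.

\subsection*{BEC limit}

Here the fermion loop is not sufficient, and we use the exact dimer scattering
length $a_B\simeq0.60a$~\cite{Petrov04}. The dimers have mass $2m$, density
$n/2$ and thermal wavelength $\lambda=(\pi/mT)^{1/2}$. Normalizing $\Delta$ as
the dimer field gives $Z=1/4m$, $B=2\pi a_B/m$ and $\gamma=2$, so that
$\xi_G=\lambda^2/8\pi a_B\gg\lambda$. With $n_c=2\zeta(3/2)/\lambda^3$ and
$T_cn_c'=3n/2$,
\begin{equation}
G\kappa=\frac{\gamma T}{4\pi Z\xi_G\,T_cn_c'}
=\frac{16\pi\,a_B\,(n/2)^{1/3}}{3\,\zeta(3/2)^{4/3}}\simeq0.72\,k_Fa .
\end{equation}
Since $\chi_0=O(1/T\lambda^3)$, we have $1/\kappa=O(a_B/\lambda)$.

\subsection*{Large-$N$ limit}

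With $N$ flavors, the one-loop values of $Z$, $B$ and $\gamma$ are multiplied
by $N$. So are $n$ and $\chi_0$, which take their ideal-gas values on the
mean-field critical line. Relative corrections are $O(1/N)$. Hence
$\xi_G\propto N$, $G\propto1/N^2$, and $\kappa$ is independent of $N$.

Let $c=(2m)^{3/2}/4\pi$ and $S=\sqrt{\mu+i\omega}$. For $\omega>0$, the
momentum integral of $f$ is $c\,{\rm Re}S/\omega$. Differentiating with respect
to $\omega^2$ and $\mu$ gives, per flavor,
\begin{equation}
B=cT\sum_{\omega>0}\left[\frac{{\rm Re}S}{\omega^3}
-\frac{{\rm Im}S}{2\omega^2|S|^2}\right],\qquad
\gamma=cT\sum_{\omega>0}\frac{{\rm Re}S}{\omega|S|^2}.
\end{equation}
At unitarity, $\mu/T_c=1.5045$ and $E_F/T_c=2.0142$~\cite{Nikolic07}, with
$E_F$ defined by the density per flavor. The first three terms and the
Euler-Maclaurin remainder are
\begin{equation}
\begin{split}
BT^{3/2}/c&=0.03647+0.00163+0.00042+0.00048\simeq0.0390,\\
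\gamma T^{1/2}/c&=0.1443+0.0261+0.0119+0.0523\simeq0.2346 .
\end{split}
\end{equation}
The quadratic coefficient is homogeneous in $(\mu,T)$ and vanishes at the
transition. Its derivatives with respect to $\mu$ and $\ln T$ are $-\gamma$ and
$\chi_0/2$, so Euler's relation gives $\chi_0=2\mu\gamma$. Therefore
$\kappa=\gamma/2\mu B\simeq2.0$. Equation~(\ref{Z}) gives
$k_F\xi_G\simeq0.50N$ and $h_G\simeq4.01T_c/N^2$, and finally
$G=2\chi_0h_G/3n\simeq1.56/N^2$.

\end{document}
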